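\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\del}[1]{\frac{\partial}{\partial #1}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\CP}{\mathbf{CP}}

\begin{document}

\title[The generic fiber of the Baum-Bott map]{The generic fiber of the Baum-Bott map for foliations of the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{MSC 2020 32S65, 37F75, 14D05}

\begin{abstract}
Lins Neto and Pereira proved that the Baum-Bott formula is the only algebraic relation among the indices of the singular points of a generic foliation of degree~$d\geq 2$ of the complex projective plane. This left open whether, for~$d\geq 3$, the foliations sharing a generic collection of indices form an irreducible family. We prove that they do not. There are exactly two irreducible components, distinguished by a square root of the product of the indices.
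\end{abstract}
\maketitle

\section{Introduction}
In their work on meromorphic vector fields~\cite{baum-bott}, Baum and Bott showed that the linear parts of a foliation at its different singular points cannot be chosen independently. A foliation of degree~$d$ on~$\CP^2$ is given, up to a constant factor, by an element~$X$ of
$$E=H^0(\CP^2,T(d-1)),$$
where~$T$ is the tangent bundle. A singular point~$p$ of~$X$ is \emph{non-degenerate} if the linear part~$DX(p)$ is invertible. Its \emph{index} is then
$$b(X,p)=\frac{(\operatorname{tr}DX(p))^2}{\det DX(p)},$$
a number that encodes the unordered ratio of the two eigenvalues. Let~$U\subset E$ be the Zariski open set where all the singular points are non-degenerate. An element of~$U$ has~$N=d^2+d+1$ of them, and their indices satisfy the Baum-Bott formula
\begin{equation}\label{bb}b_1+\cdots+b_N=(d+2)^2.\end{equation}

Let~$\Pi\subset\C^N$ be the hyperplane defined by~(\ref{bb}). The \emph{Baum-Bott map} $U/\C^*\to\Pi/S_N$ sends a foliation to its unordered collection of indices. It is convenient to number the singular points, that is, to consider the covering~$\widetilde{U}\to U$ formed by the tuples~$(X,p_1,\ldots,p_N)$, on which~$b_i=b(X,p_i)$ is a regular function. G\'omez-Mont and Luengo~\cite{gm-luengo} asked whether there are universal relations other than~(\ref{bb}). The answer was given by Lins Neto and Pereira in~\cite{ln-pereira} (the first assertion is proved in the appendix to that article):

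\begin{thm}[Lins Neto, Pereira]\label{lnp} For every~$d\geq 2$, the variety~$\widetilde{U}$ is irreducible and the map~$(b_1,\ldots,b_N):\widetilde{U}\to\Pi$ is dominant.
\end{thm}

The generic fiber of the Baum-Bott map is thus a smooth variety of dimension~$3d+2$. For~$d=2$ it is a finite union of orbits of~$\mathrm{PGL}(3,\C)$, and there are exactly~$240$ of them by a theorem of Lins Neto~\cite{lins-neto} (see also~\cite{guillot-semi}). For~$d\geq 3$ the foliations within a fiber have moduli. The problem of deciding if the generic fiber is then irreducible was left open in~\cite{ln-pereira} and, to our knowledge, has remained so in every degree. It amounts to asking whether two foliations with the same generic indices can always be deformed into each other without changing the indices. We solve this problem:

\begin{thm}\label{main} Let~$d\geq 3$.
\begin{itemize}
\item For every~$k\leq N-2$, the generic fiber of~$(b_1,\ldots,b_k):\widetilde{U}\to\C^k$ is irreducible.
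\item The generic fiber of the Baum-Bott map has exactly two irreducible components. More precisely,
\begin{itemize}
\item there is a rational function~$w$ on~$\widetilde{U}$ such that~$w^2=b_1\cdots b_N$;
\item the algebraic closure of~$\C(b_1,\ldots,b_N)$ within the field of rational functions on~$\widetilde{U}$ is~$\C(b_1,\ldots,b_N,w)$.
\end{itemize}
\end{itemize}
\end{thm}

In other words, the only obstruction to such a deformation is the sign of~$w$. We make no claim about the special fibers.\\

As in~\cite{ln-pereira}, our tools are the monodromy of the singular points and the behavior of the indices when these points collide. The collision that matters here is that of three points at a nilpotent singularity. Arbitrarily close to it, the three indices take essentially all the values compatible with their sum, and they do so in two ways. In Section~\ref{fibers} we show that this local computation bounds the number of components of the global fiber, provided that the remaining~$N-3$ indices stay independent when the collision takes place. This independence is proved in Section~\ref{independence}, by degenerating to a vector field that vanishes along a line.

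\section{The geometry of the fibers}\label{fibers}
From now on, $d\geq 3$. Let~$F$ be the field of rational functions on~$\widetilde{U}$. For a dominant map from~$\widetilde{U}$ to a variety with function field~$K\subset F$, the number of irreducible components of the generic fiber is the degree over~$K$ of the algebraic closure of~$K$ in~$F$. Moreover, when the indices are pairwise distinct, numbering them is the same as numbering the singular points, so that the generic fibers of the Baum-Bott map and of~$\widetilde{U}\to\Pi$ have the same number of components. Theorem~\ref{main} is therefore a statement about subfields of~$F$, and we will prove it in this form.

In an affine chart, an element of~$E$ is a polynomial vector field
$$X=A\del{x}+B\del{y},$$
and every polynomial vector field of degree at most~$d$ belongs to~$E$. Near a point where~$A=0$ and~$A_y\neq 0$, the curve~$\{A=0\}$ is a graph~$y=\varphi(x)$. Set
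$$a(x)=A_y(x,\varphi(x)),\;\; f(x)=B(x,\varphi(x)),\;\; g(x)=(A_x+B_y)(x,\varphi(x)).$$
These functions depend holomorphically on~$X$. The nearby singular points of~$X$ correspond, with their multiplicities, to the zeroes of~$f$. At such a point the linear part has trace~$g$ and, since~$\varphi'=-A_x/A_y$, determinant~$-af'$. In particular, the index of a non-degenerate singular point is the residue of
\begin{equation}\label{eta}\eta=-\frac{g^2}{af}\,dx.\end{equation}

We will say that a singular point is \emph{triple} if it has multiplicity three, its linear part is nilpotent and non-zero, and the divergence of~$X$ has a non-zero derivative along the kernel of the linear part. In any affine coordinates with~$A_y\neq 0$ at the point, this kernel is the tangent to~$\{A=0\}$, and the definition says that~$f$ vanishes to order exactly three and~$g$ to order exactly one. The form~$\eta$ has then a simple pole. Its residue~$s\neq 0$ will be called the \emph{index} of the triple point.

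\subsection*{Unfolding a triple point} \emph{The abscissas of the three colliding points, measured from the zero of~$g$, are part of a system of local coordinates, in which the three indices are given by formula~(\ref{local}).}
Let~$X_*\in E$ have a triple point. For~$X$ close to~$X_*$, let~$\xi(X)$ be the zero of~$g$ and let~$u=x-\xi(X)$. Up to non-vanishing holomorphic factors, $g$ equals~$u$ and, by the Weierstrass Preparation Theorem, $f$ equals
$$u^3+c_1u^2+c_2u+c_3.$$
The map~$c=(c_1,c_2,c_3)$ differs from the~$2$-jet of~$f$ at~$\xi(X)$ by an invertible matrix of holomorphic functions. It is a submersion at~$X_*$, since adding~$(e_0+e_1x+e_2x^2)\partial/\partial y$ to~$X$ changes neither~$\varphi$ nor~$g$, and adds~$e_0+e_1x+e_2x^2$ to~$f$. The triple point persists along the manifold~$\{c=0\}$.

Complete~$c$ to a system of coordinates~$(c,z)$ centered at~$X_*$, and express~$c$ in terms of the roots~$u_1,u_2,u_3$ of the cubic. By~(\ref{eta}), when these are distinct, the index of the singular point corresponding to~$u_i$ is
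\begin{equation}\label{local}h(u_i,X)\,r_i,\;\;\;\text{where}\;\;\; r_i=\frac{u_i^2}{\prod_{j\neq i}(u_i-u_j)},\end{equation}
for some non-vanishing holomorphic function~$h(u,X)$. Along~$\{c=0\}$ we have~$h(0,X)=s$.

\subsection*{The limits of the three indices} \emph{The functions~$r_i$ define a rational map of degree two from~$\CP^2$ onto the plane~$r_1+r_2+r_3=1$.}
They are homogeneous of degree zero and, by Lagrange's interpolation formula, satisfy
\begin{equation}\label{lagrange}\sum_{i=1}^3 r_i=1,\;\;\;\sum_{i=1}^3 r_iv_i=0,\;\;\;\sum_{i=1}^3 r_iv_i^2=0,\end{equation}
for~$v_i=1/u_i$. When the~$v_i$ are distinct, these relations determine the~$r_i$. Conversely, for a generic solution~$r$ of the first relation, the other two define a line and a conic that meet at two distinct points~$[v_1:v_2:v_3]$. At these points the~$v_i$ are non-zero and distinct, for both~$v_1=0$ and~$v_2=v_3$ would imply that~$r_1r_2r_3(r_2+r_3)=0$. This proves the claim. The same map appears in Guillot's account of Chazy's classification~\cite[\S 3]{guillot-chazy}, where the two points of one of its fibers give the two equations Chazy~X.

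If we let~$(u_1,u_2,u_3)$ tend to zero along a generic line, the three indices~(\ref{local}) tend to~$sr_1$, $sr_2$ and~$sr_3$. The triples thus obtained are dense among those whose sum is~$s$. We also see that formula~(\ref{bb}) remains valid for a foliation with one triple point and otherwise non-degenerate singularities, the triple point contributing~$s$.\\

We will need the following result, whose proof is postponed to Section~\ref{independence}:

\begin{prop}\label{indep} There exists~$X_*\in E$ having one triple point and~$N-3$ non-degenerate singular points, such that the indices of the latter are algebraically independent as germs of functions on~$\{c=0\}$.
\end{prop}

For the rest of this section we fix such an~$X_*$, together with an affine chart where~$A_y\neq 0$ at its triple point.

\subsection*{A square root} \emph{The product~$b_1\cdots b_N$ is a square in~$F$, but not in~$\C(b_1,\ldots,b_N)$.}
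The second assertion is clear, since the~$b_i$ define distinct hyperplanes of~$\Pi$. For the first one, notice that the singular points~$p_i=(x_i,y_i)$ of a generic~$X$ lie in our affine chart and have distinct abscissas. Consider the non-zero rational functions on~$E$
$$J=\prod_{i=1}^N\det DX(p_i),\;\;\;\;\delta=\prod_{i<j}(x_i-x_j)^2.$$
We claim that the divisor of~$J\delta$ is even.

Near a point of~$U$ the~$p_i$ depend holomorphically on~$X$, so~$\delta$ is the square of a meromorphic function. So is each factor of~$J$, even if~$p_i$ reaches the line at infinity, since changing the trivialization of~$\mathcal{O}(d-1)$ multiplies~$DX(p_i)$ by a scalar and its determinant by a square.

Near~$X_*$, let~$\delta_0=\prod_{i<j}(u_i-u_j)^2$ be the part of~$\delta$ that involves only the three colliding points. Then~$\delta/\delta_0$ is the square of an expression that is symmetric in these points, and is thus the square of a meromorphic function of~$X$. The determinant~$-af'$ at~$u_i$ is the product of~$\prod_{j\neq i}(u_i-u_j)$ and the value at~$(u_i,X)$ of a non-vanishing holomorphic function. The three corresponding factors of~$J$ multiply, in consequence, to~$\delta_0$ times a unit. Hence, $J\delta$ is a square near~$X_*$ as well.

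The set~$E\setminus U$ contains~$X_*$ and is irreducible. In fact, it is the image of the set of pairs~$(X,p)$ with~$X(p)=0$ and~$\det DX(p)=0$, which is a bundle over~$\CP^2$ with irreducible fibers, for the linear part at a zero is arbitrary and the determinant is an irreducible polynomial. Every irreducible hypersurface of~$E$ thus meets~$U$ or passes through~$X_*$, and the claim follows.

Since~$E$ is a vector space, $J\delta=\psi^2$ for some rational function~$\psi$ on~$E$, and
$$w=\frac{1}{\psi}\prod_{i=1}^N\operatorname{tr}DX(p_i)\prod_{i<j}(x_i-x_j)$$
is an element of~$F$ whose square is~$b_1\cdots b_N$.

\subsection*{A bound for the number of components} \emph{Let~$K\subset F$ be a subfield that is algebraically closed in~$F$, and let~$t\in F$. Let~$\nu$ be a valuation of a field containing~$F$, trivial on~$K$, with~$\nu(t)=0$ and with residue field~$\kappa$. Suppose that~$\kappa$ has a subfield~$\kappa_0$ containing the image of~$K$, such that the image~$\bar{t}$ of~$t$ is transcendental over~$\kappa_0$ and~$[\kappa:\kappa_0(\bar{t})]\leq e$. Then the algebraic closure of~$K(t)$ in~$F$ has degree at most~$e$ over~$K(t)$.}
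The valuation is trivial on~$K(t)$, and hence on this algebraic closure, which therefore embeds into~$\kappa$. Let~$\theta$ be a primitive element for it, and let~$M$ be an irreducible polynomial in two variables over~$K$ with~$M(t,\theta)=0$. Since~$K$ has characteristic zero and is algebraically closed in~$K(t,\theta)$, $M$ is absolutely irreducible. By Gauss's Lemma, $M(\bar{t},\cdot)$ is irreducible over~$\kappa_0(\bar{t})$. It has a root in~$\kappa$, so its degree is at most~$e$.\\

In order to apply this bound, number the singular points of the vector fields close to~$X_*$ so that~$p_{N-2}$, $p_{N-1}$ and~$p_N$ correspond to~$u_1$, $u_2$ and~$u_3$. The map
$$(u_1,u_2,u_3,z)\mapsto(X,p_1,\ldots,p_N)$$
is holomorphic and, where the~$u_i$ are distinct, is a local biholomorphism into~$\widetilde{U}$. Since~$\widetilde{U}$ is irreducible, it embeds~$F$ into the field of germs at the origin of meromorphic functions of~$(u_1,u_2,u_3,z)$. We will use two monomial valuations of this field. The functions~$b_1,\ldots,b_{N-3}$ are holomorphic at the origin.

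\subsection*{Fixing all the indices but two} \emph{For~$k\leq N-2$, the field~$K_k=\C(b_1,\ldots,b_k)$ is algebraically closed in~$F$.}
This is true for~$k=0$. Suppose it is true for~$k-1$. Consider the valuation that gives the weights~$1$ and~$2$ to the coordinates~$u_1$ and~$u_1-u_2$, and the weight~$0$ to~$u_3$ and~$z$. Its residue field is~$\kappa=\kappa_0(\lambda)$, where~$\kappa_0$ is the field of germs of meromorphic functions of~$(u_3,z)$ and~$\lambda$ is the class of~$u_1^2/(u_1-u_2)$.

The classes of~$b_1,\ldots,b_{N-3}$ are their restrictions to~$\{u_1=u_2=0\}$. They belong to~$\kappa_0$ and are algebraically independent since, by Proposition~\ref{indep}, so are their further restrictions to~$\{u_3=0\}$. The valuation is thus trivial on~$K_{k-1}$. By~(\ref{local}), the class of~$t=b_{N-2}$ is the product of~$\lambda$ and a non-zero element of~$\kappa_0$. The previous bound applies with~$e=1$, and~$K_{k-1}(b_{N-2})$ is algebraically closed in~$F$. The same holds for~$K_k$, by the action of~$S_N$ on~$F$. This proves the first item of Theorem~\ref{main}.

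\subsection*{Fixing all the indices} \emph{The algebraic closure of~$\C(b_1,\ldots,b_N)$ in~$F$ has degree at most two.}
By~(\ref{bb}), this field is~$K_{N-2}(b_{N-1})$. Consider now the valuation given by the order of vanishing along~$\{u_1=u_2=u_3=0\}$. If~$\mathcal{M}$ denotes the field of germs of meromorphic functions of~$z$, its residue field is~$\kappa=\mathcal{M}(u_2/u_1,u_3/u_1)$. The classes of~$b_1,\ldots,b_{N-3}$ are algebraically independent elements of~$\mathcal{M}$, and those of~$b_{N-2}$ and~$b_{N-1}$ are~$sr_1$ and~$sr_2$, with~$s\in\mathcal{M}\setminus\{0\}$. Since the~$r_i$ define a map of degree two, $r_1$ and~$r_2$ are algebraically independent over~$\mathcal{M}$ and~$[\kappa:\mathcal{M}(r_1,r_2)]\leq 2$. The bound applies to~$K=K_{N-2}$, $t=b_{N-1}$ and~$\kappa_0=\mathcal{M}(r_1)$, with~$e=2$.\\

As~$w$ has degree two over~$\C(b_1,\ldots,b_N)$, it generates the algebraic closure. This establishes Theorem~\ref{main}, granted Proposition~\ref{indep}.

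\section{Moving the remaining indices}\label{independence}

We now prove Proposition~\ref{indep}. Let~$V\subset E$ be the linear subspace of the vector fields that vanish at the origin, have there a linear part proportional to~$y\,\partial/\partial x$, and do not contain the monomial~$x^2\,\partial/\partial y$. Let~$V^\circ\subset V$ be the Zariski open subset where the origin is a triple point and the other singular points are non-degenerate. Every vector field having a triple point in the affine chart and otherwise non-degenerate singularities is affinely equivalent to an element of~$V^\circ$.

It suffices to show that~$V^\circ$ is not empty and that the indices of the~$N-3$ non-degenerate points are algebraically independent on it. We will first produce a large family of foliations with two triple points. This will leave room for at most one relation, which will be excluded by monodromy.

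\subsection{Residues on a line}\label{line}
Let~$\alpha=(x-\zeta_1)(x-\zeta_2)\gamma$ be a polynomial of degree~$d-1$ with simple roots. For a polynomial~$G$ of degree~$2d-6$, set
\begin{equation}\label{defW}W=(x-\zeta_1)^3(x-\zeta_2)^3G,\;\;\;\;\omega=\frac{\alpha^2}{W}\,dx=\frac{\gamma^2\,dx}{(x-\zeta_1)(x-\zeta_2)G}.\end{equation}
For generic~$G$, the form~$\omega$ has simple poles at~$\zeta_1$, $\zeta_2$ and the roots of~$G$, and is regular at infinity. We claim that the locally defined map sending~$G$ to the residues of~$\omega$ is generically an immersion, and has thus rank~$2d-5$.

Let~$\dot{G}$ be in the kernel of its derivative. The form~$(\dot{G}/G)\,\omega$ has no residues, and is thus equal to~$d(H/G)$ for some polynomial~$H$ of degree at most~$2d-6$. It vanishes to order at least two at each root of~$\gamma$. Hence, $H$ belongs to the space~$S_G$ of polynomials of degree at most~$2d-6$ whose~$2$-jet at each root of~$\gamma$ is a multiple of that of~$G$. The dimension of~$S_G$ is upper semicontinuous on the set of those~$G$ for which none of these jets vanishes. This set contains~$\gamma^2$, and~$S_{\gamma^2}$ is one-dimensional, its elements being divisible by~$\gamma^2$. For generic~$G$ we have, in consequence, $S_G=\C G$. Then~$H/G$ is constant and~$\dot{G}=0$.

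\subsection{Foliations with two triple points}\label{two}
Let~$X_0=P\,\partial/\partial x+Q\,\partial/\partial y$ vary in a small neighborhood of a generic element of~$H^0(\CP^2,T(d-2))$. It defines a foliation of degree~$d-1\geq 2$ with~$N-2d$ non-degenerate singular points, none of them on the projective line~$\ell=\{y=0\}$. By Theorem~\ref{lnp}, their indices give a map of rank~$N-2d-1$. The polynomial~$\alpha(x)=Q(x,0)$ has degree~$d-1$ and simple roots. Choose two of these, $\zeta_1$ and~$\zeta_2$, and notice that~$P(\zeta_i,0)\neq 0$. We will perturb~$yX_0\in E$.

For~$Y=A_1\,\partial/\partial x+B_1\,\partial/\partial y$ in~$E$, let
$$W_Y(x)=(PB_1-QA_1)(x,0)$$
be the restriction of~$X_0\wedge Y$ to~$\ell$. Every polynomial of degree at most~$2d$ is of this form. In fact, every section of~$T(d-1)|_\ell$ extends to~$\CP^2$, because~$H^1(\CP^2,T(d-2))=0$, and the exact sequence
$$0\longrightarrow\mathcal{O}_\ell(1)\xrightarrow{\;X_0\;}T(d-1)|_\ell\xrightarrow{\;X_0\wedge\;}\mathcal{O}_\ell(2d)\longrightarrow 0$$
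remains exact on global sections.

Near a point of~$\ell$ where~$P\neq 0$, the functions~$a$, $f$ and~$g$ of Section~\ref{fibers} are defined for every~$X$ close to~$yX_0$. For~$X=yX_0+\varepsilon Y$ we have~$\varphi=-\varepsilon A_1/P+O(\varepsilon^2)$ and
\begin{equation}\label{expansion}a=P+O(\varepsilon),\;\;\; f=\varepsilon\,\frac{W_Y}{P}+O(\varepsilon^2),\;\;\; g=\alpha+O(\varepsilon),\end{equation}
where~$A_1$ and~$P$ are evaluated at~$(x,0)$. In particular, $g$ has a simple zero~$\xi_i(X)$ close to~$\zeta_i$. Let~$\Gamma(X)\in\C^6$ consist of the~$2$-jets of~$f$ at~$\xi_1(X)$ and~$\xi_2(X)$. The map~$\Gamma$ vanishes at~$yX_0$, where its derivative sends~$Y$ to the~$2$-jets of~$W_Y/P$ at~$\zeta_1$ and~$\zeta_2$. Since~$2d\geq 5$, it is a submersion. Fix a six-dimensional subspace~$E'\subset E$ on which this derivative is invertible.

Let~$G$ vary in a small neighborhood of a generic polynomial of degree~$2d-6$, so that its roots are simple and are roots of neither~$\alpha$ nor~$P(x,0)$. Choose~$Y\in E$, depending holomorphically on~$(X_0,G)$, such that~$W_Y$ is the polynomial~$W$ of~(\ref{defW}). The Implicit Function Theorem, applied to
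$$\varepsilon^{-1}\,\Gamma\bigl(yX_0+\varepsilon(Y+Y')\bigr)=0,$$
gives~$Y'\in E'$ as a holomorphic function of~$(X_0,G,\varepsilon)$ that vanishes for~$\varepsilon=0$. Let~$X=yX_0+\varepsilon(Y+Y')$. The expansions~(\ref{expansion}) still hold for~$X$. Since~$X_0\wedge X=\varepsilon X_0\wedge(Y+Y')$, for small~$\varepsilon\neq 0$ there are no singular points of~$X$ close to the points of~$\ell$ where~$X_0\wedge Y\neq 0$, the one at infinity included. The singular points of~$X$ are thus
\begin{itemize}
\item $N-2d$ non-degenerate ones, close to those of~$X_0$;
\item $2d-6$ non-degenerate ones, close to the roots of~$G$;
\item two triple ones, close to~$\zeta_1$ and~$\zeta_2$, whose indices we denote by~$s_1$ and~$s_2$.
\end{itemize}
As~$\Gamma$ is a submersion at~$X$, the two triple points can be unfolded independently of each other. In particular, these~$N-4$ indices add up to~$(d+2)^2$.

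The indices in the first group are holomorphic in~$(X_0,G,\varepsilon)$ and reduce, for~$\varepsilon=0$, to those of~$X_0$. By~(\ref{expansion}), $\varepsilon\eta=-\omega+O(\varepsilon)$ along small circles around the roots of~$W$. The other indices, once multiplied by~$-\varepsilon$, are therefore holomorphic in~$(X_0,G,\varepsilon)$ and reduce to the residues of~$\omega$. By~\S\ref{line}, for~$\varepsilon=0$ the map formed by all these functions has, in the variables~$(X_0,G)$, rank at least
$$(N-2d-1)+(2d-5)=N-6.$$
The same is true for a small~$\varepsilon\neq 0$, which we now fix. Discarding~$s_1$, which is determined by the other indices, does not change the rank. Let~$Z\subset\C^{N-6}\times\C$ be the Zariski closure of the image of the map given by the~$N-6$ indices of the non-degenerate points and by~$s_2$. It is irreducible, for the parameters vary in a connected manifold, and has dimension at least~$N-6$.

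\subsection{Monodromy}\label{monodromy}
Unfolding only the second of the above triple points shows that~$V^\circ$ is not empty. We claim that the monodromy of the~$N-3$ non-degenerate singular points over~$V^\circ$ is doubly transitive. We use the standard argument with incidence varieties (see~\cite{harris}).

For two distinct points~$p$ and~$q$ of~$\CP^2$, different from the origin, consider the evaluation map
$$V\to T(d-1)_p\oplus T(d-1)_q.$$
The space~$V$ contains the product of any section of~$T(-1)$ with any form of degree~$d$ vanishing to order three at the origin. The bundle~$T(-1)$ is generated by its three-dimensional space of sections, and a non-zero section vanishes at only one point. Hence:
\begin{itemize}
\item If~$p$, $q$ and the origin are not collinear, the evaluation has rank four, since the form may be chosen to vanish at either one of the two points and not at the other.
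\item If they are collinear, it has rank at least three, as we see by choosing a form that vanishes at neither.
\item If~$p$ and~$q$ are in the affine part of a line~$y=mx$ with~$m\neq 0$, it has again rank four, since~$V$ contains
$$x^2\del{x},\;\; x^3\del{x},\;\; xy\del{y},\;\; x^3\del{y}.$$
\end{itemize}
The pairs where the rank is three thus form a set of dimension at most two. The triples~$(X,p,q)$ with~$X\in V$ and~$X(p)=X(q)=0$ form a vector bundle over the irreducible set where the rank is four, together with a set of dimension at most~$\dim V-1$. Those with~$X\in V^\circ$ form a covering of~$V^\circ$, all of whose components have dimension~$\dim V$. This covering is therefore irreducible, which is our claim.

\subsection{Excluding the last relation}
Let~$\widetilde{V}\to V^\circ$ be the covering obtained by numbering the non-degenerate singular points, and let~$I\subset\C^{N-3}$ be the Zariski closure of the image of~$\widetilde{V}$ under their indices. Let~$\widehat{Z}\subset\C^{N-6}\times\C^3$ be the preimage of~$Z$ under the map that adds the last three coordinates. It is irreducible, of dimension at least~$N-4$.

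Take a vector field in the family of~\S\ref{two}, and unfold its second triple point while keeping the first one. The indices of the resulting non-degenerate points give elements of~$I$. By Section~\ref{fibers}, the limits of the last three are dense among the triples whose sum is~$s_2$. Thus, $\widehat{Z}\subset I$.

Suppose that~$I\neq\C^{N-3}$. Then~$\widehat{Z}$ is a hypersurface, and is the closure of the image of some component of~$\widetilde{V}$. By~\S\ref{monodromy}, the stabilizer of this component in~$S_{N-3}$ is doubly transitive, and it preserves~$\widehat{Z}$. By construction, $\widehat{Z}$ is invariant under the translations along~$e_i-e_j$ for some pair of distinct vectors of the standard basis. It is then invariant under these translations for every pair, and must be a hyperplane
$$b_1+\cdots+b_{N-3}=\text{constant}.$$
By the Baum-Bott formula, the index~$s$ of the triple point is constant on~$V^\circ$ and hence, by continuity, on the set of all the elements of~$V$ for which the origin is triple. But for~$\mu\neq 0$, the origin is a triple point of
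$$y\del{x}+(xy+\mu x^3)\del{y}\in V,$$
with index~$s=-1/\mu$. This is a contradiction.

We conclude that~$I=\C^{N-3}$. Since the components of~$\widetilde{V}$ are permuted transitively by~$S_{N-3}$, each one of them dominates~$\C^{N-3}$. The~$N-3$ indices are thus algebraically independent on the germ of~$V$ at any~$X_*\in V^\circ$. This germ is contained in~$\{c=0\}$, and Proposition~\ref{indep} is proved.

\end{document}
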